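\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Amin}{\widehat{A}_{\min}}
\newcommand{\Aopt}{\widehat{A}_{\mathrm{opt}}}

\begin{document}

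\title{Calibration of multiple kernel estimators with minimal penalties:\\ dimension-free and optimal oracle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the choice of a linear estimator in Gaussian regression with unknown variance $\sigma^2$, when the candidates include the ridge estimators built on all nonnegative combinations of $p$ kernels. We show that the minimal penalty algorithm of Arlot and Bach satisfies an oracle inequality over this continuous set, as they conjectured, with no assumption on the kernels. Their factor $\ln n$ disappears from the remainder, and their assumption on the bias is replaced by an explicit term which cannot be avoided. If the final selection step is replaced by $Q$-aggregation, the leading constant becomes one. The cost of tuning is then of order $\sigma^2[p+(p-1)\ln(1+v/p)]$, where $\sigma^2v$ is the variance of the oracle. A lower bound shows that this order is optimal, even when $\sigma^2$ is known. In particular, the constant cost known for one regularization parameter does not extend to two.
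\end{abstract}

\section{Introduction}

Kernel ridge regression requires a regularization parameter. When $p$ kernels are combined, as in multiple kernel learning \cite{Lan} or in additive spline models, it requires one weight for each of them. These weights range over an unbounded cone, the corresponding smoothing matrices do not commute, and the noise level, which enters every unbiased risk estimate, is usually unknown.

Arlot and Bach \cite{AB} estimate the noise level by locating a minimal penalty, and insert the result in Mallows' $C_L$. Their main result \cite[Theorem~3]{AB} is an oracle inequality with leading constant $1+\gamma$ and remainder of order $\sigma^2\ln(n)/\gamma$, for the loss $\|\Fh-F\|^2$ on $n$ observations. It applies to polynomially many matrices and one-parameter ridge paths, provided some estimator with at most $\sqrt n$ degrees of freedom has squared bias at most $\sigma^2\sqrt{n\ln n}$. They leave the continuous sets of multiple kernel learning as an open problem. For known variance, the sharpest later results are those of Bellec \cite{Bel} and Bellec and Yang \cite{BY}. They have leading constant one, and concern finite collections and finite unions of one-parameter ordered families.

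Our main result, Theorem~\ref{th.main} in Section~\ref{sec.main}, covers any union of $N$ families, each with up to $p$ kernel weights, and unknown variance. For the algorithm of \cite{AB}, unchanged, the remainder in expectation is of order
\[
\frac{\sigma^2}{\gamma}\Big(\ln N+p+(p-1)\ln\frac1\gamma+\frac{b_0^2}{n\sigma^4}\Big),
\]
where $b_0$ is the smallest squared bias among the estimators whose degrees of freedom are below a fixed fraction of $n$. For an aggregated version, the leading constant is one and the remainder is of order
\[
\sigma^2\Big(\ln N+p+(p-1)\ln\Big(1+\frac vp\Big)+\frac{b_0^2}{n\sigma^4}\Big).
\]
In Section~\ref{sec.lower} we prove that the terms in $p$ and in $b_0$ of the second bound are necessary. The term $\ln N$ was already known to be necessary \cite{Bel}.

The proofs rest on a notion of dimension for collections of matrices, introduced in Section~\ref{sec.linear}. It is computed from the sets of fitted values, and it is enough to control the quadratic fluctuations of $C_L$ (Appendix~\ref{A.conc}). For kernel families we bound it independently of $n$ and of the kernels.

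\section{Linear estimators}\label{sec.linear}

This section fixes the notation, lists the estimators under study and bounds their complexity.

\subsection{Framework and notation}

We observe
\[
Y=F+\eps\in\R^n,\qquad \eps\sim\mathcal N(0,\sigma^2I),
\]
where $F\in\R^n$ and $\sigma^2>0$ are unknown. A linear estimator has the form $AY$ for a deterministic $n\times n$ matrix $A$. We write $\|\cdot\|$, $\|\cdot\|_\op$ and $\|\cdot\|_\HS$ for the Euclidean, operator and Hilbert--Schmidt norms, and $\preceq$ for the positive semidefinite order. Let
\begin{gather*}
\df(A)=\tr A,\qquad v(A)=\|A\|_\HS^2,\qquad b(A)=\|(I-A)F\|^2,\\
R(A)=\E\|AY-F\|^2=b(A)+\sigma^2v(A).
\end{gather*}
Unlike in \cite{AB}, losses are not divided by $n$. The letter $L$ stands for a positive constant which may change from line to line. It depends at most on the numbers $M$ and $\kappa$ below.

\subsection{Examples of linear estimators}\label{sec.ex}

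Fix $M\ge1$, $\kappa\in(0,1]$ and an integer $p\ge1$. A \emph{block} is a set of matrices of one of the following three kinds.

\paragraph{Single matrices.} The block is $\{A\}$, where $A$ need not be symmetric and satisfies the condition of \cite{AB}:
\begin{equation}\label{HA}\tag{\textbf{HA}}
\|A\|_\op\le M,\qquad \tr A\le n,\qquad \tr(A^\top A)\le(2-\kappa)\tr A .
\end{equation}
Least-squares, nearest-neighbor and Nadaraya--Watson estimators are of this kind.

\paragraph{Ordered families \cite{Kne}.} The block consists of commuting symmetric matrices $0\preceq A\preceq I$ and is totally ordered by $\preceq$. Examples are ridge regression with one kernel, spectral cut-off and Pinsker filters of a given order.

\paragraph{Kernel families.} Given arbitrary positive semidefinite matrices $K_1,\dots,K_p$, the block is the closure of $\{A_\eta:\eta\in(0,\infty)^p\}$, where
\[
K_\eta=\sum_{j=1}^p\eta_jK_j,\qquad A_\eta=K_\eta(I+K_\eta)^{-1}.
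\]
Some $K_j$ may vanish, so families with fewer kernels are included. For $p=1$ a kernel family is ordered.

\medskip
The matrices of ordered families and of kernel families also satisfy \eqref{HA}.

\subsection{Complexity of the examples}

A set is $\delta$-separated if its points are at mutual distance at least $\delta$.

\begin{definition}
Let $h\ge1$. A set $\cZ\subset\R^n$ is \emph{$h$-regular} if, for all $0<\delta\le\rho$, every $\delta$-separated subset of $\cZ$ contained in a ball of radius $\rho$ has at most $(3\rho/\delta)^h$ points. A set $\cT$ of matrices has \emph{orbit dimension at most $h$} if $\{Ay:A\in\cT\}$ is $h$-regular for every $y\in\R^n$.
\end{definition}

\begin{proposition}\label{pr.orbit}
\textup{(i)} A single matrix or an ordered family has orbit dimension at most $2$. A union of $N$ sets of orbit dimension at most $h$ has orbit dimension at most $h+\ln N$.

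\textup{(ii)} Let $k\ge p$ be an integer. Let $\mathcal E\subset(0,\infty)^p$ be a finite set such that, for every $\eta\in\mathcal E$, $K_\eta$ has at most $k$ eigenvalues larger than $1$. Then $\{A_\eta:\eta\in\mathcal E\}$ has orbit dimension at most $Lp\ln(ek/p)$.
\end{proposition}

Estimating the variance involves matrices with up to $n$ degrees of freedom. To keep $\ln n$ out of that step we need a second result. It extends to several kernels the discretization by degrees of freedom used for one kernel in \cite{AB}.

\begin{proposition}\label{pr.bracket}
Let $\cT$ be a finite subset of an ordered family or of $\{A_\eta:\eta\in(0,\infty)^p\}$, and let $w\in(0,n]$. Then $\cT$ can be split into at most $(2en/w)^p$ classes, each having symmetric matrices $A^-,A^+$ such that
\[
\tr(A^+-A^-)\le w\qquad\text{and}\qquad 0\preceq A^-\preceq A\preceq A^+\preceq I\quad\text{for all $A$ in the class.}
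\]
\end{proposition}

Both propositions are proved in Appendix~\ref{A.geom}.

\section{Linear estimator selection}

We recall the two penalties on which the algorithm is built, and then review earlier results.

\subsection{Minimal and optimal penalties}

Mallows' criterion \cite{Mal}, $\|AY-Y\|^2+2\sigma^2\tr A$, has expectation $R(A)+n\sigma^2$. To estimate $\sigma^2$, Arlot and Bach extend an idea of Birg\'e and Massart \cite{BM} and use the penalty shape
\[
\pen(A)=2\tr A-\tr(A^\top A)=n-\|I-A\|_\HS^2 .
\]
It satisfies
\[
\E\big[\|AY-Y\|^2+C\pen(A)\big]=n\sigma^2+b(A)+(C-\sigma^2)\pen(A).
\]
Complex estimators are therefore favored when $C<\sigma^2$, and simple ones when $C$ is somewhat larger than $\sigma^2$. The value of $C$ at which the selected degrees of freedom drop is an estimate of $\sigma^2$.

\subsection{Related work}

For known variance, Kneip \cite{Kne} showed that $C_L$ has excess risk $O(\sigma\sqrt{R^*}+\sigma^2)$ over an ordered family with oracle risk $R^*$. Aggregation of $N$ affine estimators was studied in \cite{DS,DRXZ}, and Bellec \cite{Bel} proved that $Q$-aggregation \cite{Rig} attains the optimal excess risk $\sigma^2\ln N$. Bellec and Yang \cite{BY} obtained $O(\sigma^2(1+\ln N))$ for a union of $N$ ordered families. Peng \cite{Pen} recently determined the rates of convex and linear aggregation of finitely many affine estimators. This is a different benchmark, since $A_\eta$ is not linear in $\eta$.

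For unknown variance, Baraud, Giraud and Huet \cite{BGH} have a very general selection rule, whose oracle inequality has a leading constant larger than one. Golubev \cite{Gol} treats ordered spectral methods. For finite collections of projections, Arlot \cite[Theorem~1]{Arl} replaced the bias assumption of \cite{AB} by an explicit error term. Our use of $b_0$ follows that idea.

For several continuous parameters, Barnhard \cite{Bar} analyzes the minimization of an unbiased risk estimate over a compact set, under regularity conditions whose constants enter the bound. Algebraic geometry is used in \cite{LNN} for another problem, that of tuning hyperparameters from a sample of problem instances. We know of no earlier bound for kernel families that is free of both $n$ and the kernels, and of no lower bound of the kind given in Theorem~\ref{th.lower}.

\section{Main results}\label{sec.main}

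We describe the procedures, list the assumptions and then state the upper bounds.

\subsection{Algorithm}

The input is $Y$ and a compact collection $\cA$ of matrices.
\begin{enumerate}
\item For $C\ge0$, compute $\Amin(C)\in\argmin_{A\in\cA}\{\|AY-Y\|^2+C\pen(A)\}$.
\item Choose any $\Ch$ such that, with $\sup\emptyset=0$,
\[
\inf\{C\ge0:\df(\Amin(C))\le n/3\}\le\Ch\le\sup\{C\ge0:\df(\Amin(C))\ge n/10\}.
\]
\item Return $\Fh=\Aopt(\Ch)Y$, where $\Aopt(C)\in\argmin_{A\in\cA}\{\|AY-Y\|^2+2C\tr A\}$.
\end{enumerate}
This is the algorithm of \cite{AB}. Step 2 is written so that a choice always exists, and it allows every $\Ch$ with $\df(\Amin(\Ch))\in[n/10,n/3]$.

We also consider a variant of the last step, based on the $Q$-aggregation criterion of \cite{Bel}. For a finitely supported probability $\pi$ on $\cA$, let $A_\pi=\int A\,d\pi(A)$.
\begin{enumerate}
\item[$3'$.] Return $\Ft=\Ft(\Ch)$, where $\Ft(C)=A_{\widehat\pi}Y$ and $\widehat\pi$ minimizes
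\[
\frac12\|A_\pi Y-Y\|^2+\frac12\int\|AY-Y\|^2\,d\pi(A)+2C\tr A_\pi .
\]
\end{enumerate}
This minimum is attained, because the convex hull of a compact set in finite dimension is compact. All choices are taken to be measurable.

\subsection{Assumptions}

Besides the Gaussian model, we assume the following.
\begin{gather}
\cA\text{ is compact, contains }I,\text{ and is contained in a union of }N\text{ blocks.}\label{HL}\tag{\textbf{HB}}\\
\text{Some }A\in\cA\text{ satisfies }\df(A)\le\kappa n/40.\label{H0}\tag{\textbf{H0}}
\end{gather}
If there is no kernel family among the blocks, we take $p=1$. The bounds are expressed in terms of
\begin{gather*}
\Delta(r)=\ln N+p+(p-1)\ln\Big(1+\frac rp\Big),\\
b_0=\min\{b(A):A\in\cA,\ \df(A)\le\kappa n/40\},\qquad \beta=\frac{b_0^2}{n\sigma^4}.
\end{gather*}

\subsection{Minimal penalty}

\begin{theorem}\label{th.min}
Assume \eqref{HL} and \eqref{H0}. Let $x\ge1$ and $h=p+\ln N+x$. With probability at least $1-e^{-x}$,
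\begin{align*}
\df(\Amin(C))&>\frac n3&&\text{for all } 0\le C<\Big(1-L\sqrt{\frac hn}\Big)\sigma^2,\\
\df(\Amin(C))&<\frac n{10}&&\text{for all } C>\Big(1+L\sqrt{\frac hn}+\frac{Lx}n\Big)\sigma^2+\frac{Lb_0}n .
\end{align*}
On this event, $n(\Ch/\sigma^2-1)^2\le L(p+\ln N+\beta+x+x^2/n)$.
\end{theorem}

The proof is in Appendix~\ref{A.min}. For fixed $p$ and $N$, and $b_0=O(\sigma^2\sqrt n)$, the estimator $\Ch$ converges at the parametric rate $n^{-1/2}$.

\subsection{Oracle inequalities}

\begin{theorem}\label{th.or}
Assume \eqref{HL}. Let $x\ge1$, $\gamma\in(0,1]$ and $B\in\cA$, and put $\omega(C)=n(C/\sigma^2-1)^2$. Each of the following holds with probability at least $1-e^{-x}$, simultaneously for all $C\ge0$:
\begin{align}
\|\Aopt(C)Y-F\|^2&\le(1+\gamma)\min_{A\in\cA}\|AY-F\|^2+\frac{L\sigma^2}\gamma\Big(\Delta(0)+(p-1)\ln\frac1\gamma+x+\omega(C)\Big),\label{eq.or1}\\
\|\Ft(C)-F\|^2&\le\|BY-F\|^2+L\sigma^2\big(\Delta(v(B))+x+\omega(C)\big).\label{eq.or2}
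\end{align}
\end{theorem}

The proof is in Appendix~\ref{A.or}. Taking $C=\sigma^2$ gives the bounds for known variance.

\subsection{Combined result}

\begin{theorem}\label{th.main}
Assume \eqref{HL} and \eqref{H0}. Let $x\ge1$, $\gamma\in(0,1]$ and $B\in\cA$. Each of the following holds with probability at least $1-e^{-x}$:
\begin{align}
\|\Fh-F\|^2&\le(1+\gamma)\min_{A\in\cA}\|AY-F\|^2+\frac{L\sigma^2}\gamma\Big(\ln N+p+(p-1)\ln\frac1\gamma+\beta+x+\frac{x^2}n\Big),\label{eq.m1}\\
\|\Ft-F\|^2&\le\|BY-F\|^2+L\sigma^2\Big(\Delta(v(B))+\beta+x+\frac{x^2}n\Big).\label{eq.m2}
\end{align}
Moreover,
\begin{align}
\E\|\Fh-F\|^2&\le(1+\gamma)\,\E\Big[\min_{A\in\cA}\|AY-F\|^2\Big]+\frac{L\sigma^2}\gamma\Big(\ln N+p+(p-1)\ln\frac1\gamma+\beta\Big),\label{eq.m3}\\
\E\|\Ft-F\|^2&\le\min_{B\in\cA}\big\{R(B)+L\sigma^2\Delta(v(B))\big\}+L\sigma^2\beta.\label{eq.m4}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{A.main}.

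\subsection{Discussion of the assumptions}

\paragraph{Assumption \eqref{HL}.} No relation between $n$, $p$ and $N$ is required. The kernels need not commute, their spectra are arbitrary, and the weights are not bounded above or below. Since $\cA$ may be a subset of the blocks, every grid of weights is covered with the same constants, however fine it is.

\paragraph{Assumption \eqref{H0} and the term $\beta$.} Assumption \eqref{H0} does not involve $F$, and it holds if $0\in\cA$. Let $R^*=\min_{\cA}R$, and suppose that $R^*\le(\kappa/40)^2n\sigma^2$. The oracle then has $\df\le\sqrt{nR^*/\sigma^2}\le\kappa n/40$, so $b_0\le R^*$ and
\[
\sigma^2\beta\le R^*\cdot\frac{R^*}{n\sigma^2}.
\]
Hence, for fixed $M$ and $\kappa$, the risks of $\Fh$ and $\Ft$ are at most $(1+o(1))R^*$ whenever
\[
\sigma^2(p+\ln N)\ll R^*\ll n\sigma^2 .
\]
The oracle may be consistent at an arbitrarily slow rate.

\subsection{Main consequences of Theorem~\ref{th.main} and comparison with previous results}

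\paragraph{The theorem of Arlot and Bach.} Their assumptions give, for large $n$, $p=1$, $\ln N=O(\ln n)$ and $\beta\le\ln n$. With $x$ proportional to $\ln n$, inequality \eqref{eq.m1} returns their remainder $\sigma^2\ln(n)/\gamma$. At this confidence level a union bound over $\gamma\in\{1,1/2,\dots,1/n\}$ only changes the constant. If $N$ and $\beta$ are bounded, the remainder in \eqref{eq.m3} is $O(\sigma^2/\gamma)$, which saves the factor $\ln n$. The bound \eqref{eq.m3} also lacks the term in $\|F\|^2$ present in theirs.

\paragraph{Multiple kernel learning.} For a kernel family together with $I$, one has $N=2$, and \eqref{eq.m1} proves the conjecture of \cite[Section~6]{AB} for this example. Suppose next that $P$ kernels are available, possibly with $P\gg n$, and that at most $s$ weights may be nonzero. Then $p=s$ and $N=\binom Ps+1$. For fixed $\gamma$, the remainder in \eqref{eq.m3} is of order $\sigma^2(s\ln(eP/s)+\beta)$.

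\paragraph{Aggregation.} For $p=1$, the remainder in \eqref{eq.m4} is $L\sigma^2(1+\ln N+\beta)$. This extends the rates of \cite{Bel,BY} for such collections to unknown variance, at the sole price of $\beta$. For $p\ge2$, inequality \eqref{eq.m4} is to our knowledge new even when the variance is known.

\section{Lower bounds}\label{sec.lower}

The results of this section hold for all estimators and are proved in Appendix~\ref{A.lower}. Once an estimator $\check F$ is given, its regret is
\[
\reg(F,\sigma^2)=\E\|\check F-F\|^2-\min_{A\in\cA}R(A).
\]

\paragraph{The cost of several kernels.}

\begin{theorem}\label{th.lower}
There is an absolute constant $c>0$ with the following property. Let $p\ge2$ and $2p\le k\le n$. There exist positive semidefinite matrices $K_1,\dots,K_p$, whose sum has a range $U$ of dimension at most $k$, such that the following holds when $\cA$ consists of their kernel family and of $I$. Every estimator, even one that knows $\sigma^2$, satisfies
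\[
\sup_{F\in U}\reg(F,\sigma^2)\ge c\,\sigma^2p\ln\Big(1+\frac kp\Big).
\]
\end{theorem}

Conversely, take any kernels with $\dim U\le k$, where $2p\le k\le n/40$, and take $M=\kappa=1$. The projection onto $U$ belongs to $\cA$. For $F\in U$ it follows that $b_0=0$ and that the oracle has $v\le k$. By \eqref{eq.m4}, the regret of $\Ft$ is at most $L\sigma^2p\ln(1+k/p)$.

So in this range, in the worst case over the kernels, the minimax regret for $p\ge2$ is of exact order $\sigma^2p\ln(1+k/p)$, whether or not $\sigma^2$ is known. For $p=1$ it is $O(\sigma^2)$.

\paragraph{The cost of the unknown variance.}

\begin{proposition}\label{pr.lower}
Let $\cA=\{aI:0\le a\le1\}$ and $\tau\in(0,1]$. Every estimator that does not depend on $\sigma^2$ satisfies
\[
\reg(0,1+\tau^2)+\E_{F\sim\mathcal N(0,\tau^2I)}\big[\reg(F,1)\big]\ge\frac{n\tau^4}4 .
\]
\end{proposition}

In the first model $\beta=0$, and in the second $\E\beta\le\E\|F\|^4/n=(n+2)\tau^4$. The term $\sigma^2\beta$ in \eqref{eq.m4} thus has the right order throughout the range $n^{-1}\ll\tau^4\le1$.

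\section{Conclusion}

\paragraph{One parameter and several.} The minimal penalty algorithm needs no modification for multiple kernel learning. With aggregation, one kernel can be tuned at constant cost. Two or more kernels cost an additional logarithm in the worst case, and this logarithm involves the variance of the oracle instead of the sample size.

\paragraph{Future directions.} Our decoupling argument uses the Gaussian distribution, and we do not treat other noises. We do not claim that the dependence on $\gamma$ in \eqref{eq.m1} is optimal. Finally, the results concern global minimizers of criteria that are not convex in $\eta$, and efficient computation for large $p$ remains open.

\appendix
\section*{Appendix}

\section{Notation and first computations}\label{A.not}

By scaling, we assume $\sigma=1$ in the proofs of Theorems~\ref{th.min}--\ref{th.lower}.

The inequalities of Appendix~\ref{A.conc} are non-strict and continuous in $A$, and their constants do not depend on the collection. It is therefore enough to prove them when each block is replaced by a finite subset, made of matrices $A_\eta$ with $\eta\in(0,\infty)^p$ in the case of a kernel family. The general case follows by taking increasing finite subsets with dense union.

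Let $g$ be a standard Gaussian vector and $t>0$. For a square matrix $Q$, with probability at least $1-2e^{-t}$ \cite[Example~2.12]{BLM},
\begin{equation}\label{eq.quad}
|g^\top Qg-\tr Q|\le2\|Q\|_\HS\sqrt t+2\|Q\|_\op t .
\end{equation}
Consequently, for a matrix $D$ and a symmetric matrix $0\preceq X\preceq I$, each of the following holds with the same probability:
\begin{equation}\label{eq.norm}
\big|\,\|Dg\|-\|D\|_\HS\big|\le3\|D\|_\op\sqrt t,\qquad\qquad g^\top Xg\le2\tr X+3t .
\end{equation}
Next, let $\cZ$ be a finite subset of the centered ball of radius $\rho$, with covering numbers $\mathcal N(\delta)$. Dudley's bound and Gaussian concentration \cite[Corollary~13.2 and Theorem~5.8]{BLM} give, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq.dudley}
\max_{z\in\cZ}|\langle g,z\rangle|\le L\int_0^\rho\sqrt{\ln(2\mathcal N(\delta))}\,d\delta+\rho\sqrt{2t}.
\end{equation}
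We also use that $|\tr D|\le\sqrt n\,\|D\|_\HS$, and that there are $\binom{m+p}p$ vectors of $p$ nonnegative integers with sum at most $m$.

\section{Key concentration inequalities}\label{A.conc}

The two results below hold under \eqref{HL} and are proved in Appendix~\ref{A.proofconc}.

\begin{proposition}\label{pr.dev}
Let $f\in\R^n$, let $B$ be a matrix with $\|B\|_\op\le M$, and put
\[
D_A=A-B,\qquad Z_A=D_AY-f .
\]
Let $\theta\in(0,1]$ and $x\ge1$. With probability at least $1-e^{-x}$, for all $A\in\cA$ and $C\ge0$,
\[
|\langle\eps,Z_A\rangle-C\tr D_A|\le\theta\|Z_A\|^2+\frac L\theta\Big(\Delta(v(B))+(p-1)\ln\frac1\theta+x+n(C-1)^2\Big).
\]
\end{proposition}

\begin{proposition}\label{pr.res}
Let $x\ge1$. With probability at least $1-e^{-x}$, for all $A\in\cA$,
\begin{equation}\label{eq.reslow}
\|(I-A)Y\|^2\ge\|I-A\|_\HS^2-L\sqrt{n(p+\ln N+x)} .
\end{equation}
For each fixed $A\in\cA$, with probability at least $1-e^{-x}$,
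\begin{equation}\label{eq.resup}
\|(I-A)Y\|^2\le\|I-A\|_\HS^2+2b(A)+L(\sqrt{nx}+x).
\end{equation}
\end{proposition}

\section{Proof of Propositions~\ref{pr.orbit} and~\ref{pr.bracket}}\label{A.geom}

\subsection{Proposition~\ref{pr.orbit}(i)}

The case of a single matrix is trivial. The claim on unions follows from $3\rho/\delta\ge e$.

For an ordered family, let $A_1\preceq\dots\preceq A_m$ be such that the points $A_iy$ are $\delta$-separated and lie in a ball of radius $\rho$. The differences $A_{i+1}-A_i$ are positive semidefinite and commute, so the vectors $(A_{i+1}-A_i)y$ have nonnegative inner products. Hence
\[
(m-1)\delta^2\le\|A_my-A_1y\|^2\le4\rho^2,
\]
and $m\le(3\rho/\delta)^2$. This is the usual argument for ordered smoothers \cite{Kne,BY}. \qed

\subsection{Proposition~\ref{pr.orbit}(ii): reduction to a few subspaces}

The large eigenvalues of $K_\eta$ have an eigenspace that moves with $\eta$. The first step shows that, up to constants, $2^{O(p)}$ fixed subspaces are enough.

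\begin{lemma}\label{le.box}
Under the assumptions of Proposition~\ref{pr.orbit}(ii), $\mathcal E$ can be split into at most $2^{18p}$ classes with the following property. Each class has a subspace $V$ of dimension at most $4k$ such that $z^\top K_\eta z\le4\|z\|^2$ for all $z\perp V$ and all $\eta$ in the class.
\end{lemma}

\begin{proof}
In this proof $\log$ is in base $2$, and $\vee,\wedge$ denote the coordinatewise maximum and minimum. For $\zeta\in(0,\infty)^p$, let $U(\zeta)$ be the span of the eigenvectors of $K_\zeta$ with eigenvalue larger than $1$. Let $\psi(\zeta)$ be the sum of the logarithms of these eigenvalues. For a subspace $W$, let $K^W$ be the compression of $K$ to $W$, and let $\varphi_W(\zeta)=\log\det(I+K_\zeta^W)$.

By Cauchy's interlacing theorem, $\varphi_W$ increases with $W$, and
\begin{equation}\label{eq.inter}
\varphi_W(\zeta)\le\psi(\zeta)+\dim W,\qquad\qquad \varphi_W(\zeta)\ge\psi(\zeta)\quad\text{if }W\supset U(\zeta).
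\end{equation}
For $D\succeq0$, the map $X\mapsto\log\det(X+D)-\log\det X$ is nonincreasing on positive definite matrices. Since $(w\vee\eta)-w=\eta-(w\wedge\eta)$, this gives
\begin{equation}\label{eq.submod}
\varphi_W(w\vee\eta)-\varphi_W(w)\le\varphi_W(\eta)-\varphi_W(w\wedge\eta).
\end{equation}

\emph{Reference points.} Choose $T$ with $\mathcal E\subset(0,T]^p$. For $m\in(0,\infty)^p$, write $|m|=\sum_jm_j$, and let $w(m)$ maximize
\[
w\longmapsto\sum_jm_j\log w_j-\psi(w)\qquad\text{over }(0,T]^p .
\]
A maximizer exists because $\psi$ is continuous and nonnegative. For $t<1$ close to $1$ we have $\psi(w)-\psi(tw)=\dim U(w)\log(1/t)$. Comparing $w(m)$ with $tw(m)$ therefore gives
\begin{equation}\label{eq.dimw}
\dim U(w(m))\le|m| .
\end{equation}

\emph{Choice of $m$.} Fix $\eta\in\mathcal E$ and let $U=U(\eta)$. Put
\[
B_j=\eta_j(K_\eta^U)^{-1/2}K_j^U(K_\eta^U)^{-1/2},\qquad c_j=\tr B_j .
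\]
The $B_j$ are positive semidefinite with sum $I$, so $\sum_jc_j=\dim U\le k$. Let $t\in(0,\infty)^p$. For each unit eigenvector $z$ of $\sum_jt_jB_j$, concavity of the logarithm gives $\log\sum_jt_j\,z^\top B_jz\ge\sum_jz^\top B_jz\,\log t_j$. Sum over an orthonormal eigenbasis and take $t_j=\zeta_j/\eta_j$. This yields
\begin{equation}\label{eq.tangent}
\varphi_U(\zeta)\ge\log\det K_\zeta^U\ge\psi(\eta)+\sum_jc_j\log(\zeta_j/\eta_j).
\end{equation}
If $U=\{0\}$, all these terms are zero. Now define
\[
m_j=\frac kp\Big(\Big\lceil\frac{pc_j}k\Big\rceil+1\Big).
\]
Since $\sum_j\lceil pc_j/k\rceil\le2p$, we have $|m|\le3k$, and $m$ takes at most $\binom{3p}p\le2^{3p}$ values as $\eta$ varies. Also $m_j-c_j\ge k/p$.

\emph{Comparison of $\eta$ with $w=w(m)$.} Let $s_j=\max\{0,\log(\eta_j/w_j)\}$ and $u=(w\vee\eta)/2$. As $K_u\preceq(K_w+K_\eta)/2$, Weyl's inequality and \eqref{eq.dimw} give $\dim U(u)\le4k$. Thus $W=U+U(u)$ has dimension at most $5k$. We use in turn the optimality of $w$, then \eqref{eq.inter}, then \eqref{eq.submod}, and finally \eqref{eq.inter} with \eqref{eq.tangent}:
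\begin{align*}
\sum_jm_j(s_j-1)&\le\psi(u)-\psi(w)\\
&\le\varphi_W(w\vee\eta)-\varphi_W(w)+5k\\
&\le\varphi_W(\eta)-\varphi_W(w\wedge\eta)+5k\\
&\le\sum_jc_js_j+10k .
\end{align*}
Therefore $(k/p)\sum_js_j\le13k$, and $\sum_j\lceil s_j\rceil\le14p$. The vector $(\lceil s_j\rceil)_j$ takes at most $\binom{15p}p\le2^{15p}$ values.

\emph{The classes.} Classify $\eta$ by the pair $(m,(\lceil s_j\rceil)_j)$. The point $\bar\eta$ with coordinates $w_j2^{\lceil s_j\rceil}$ depends only on the class, and $\eta\le\bar\eta\le4u$ coordinatewise. So $K_{\bar\eta}$ has at most $4k$ eigenvalues larger than $4$. Take for $V$ the span of their eigenvectors, and use $K_\eta\preceq K_{\bar\eta}$.
\end{proof}

\subsection{Proposition~\ref{pr.orbit}(ii): counting within a class}

We use two classical facts.
\begin{itemize}
\item \emph{Volume of algebraic sets} \cite[\S15 and \S17]{Chi}. Let $X\subset\CC^n$ be an irreducible algebraic set of dimension $q\ge1$. The $2q$-dimensional volume of $X$ inside an open ball of radius $r$ is at most $\deg(X)\,\pi^qr^{2q}/q!$. If the center of the ball lies in $X$, it is at least $\pi^qr^{2q}/q!$ (Lelong's inequality).
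\item \emph{Multihomogeneous B\'ezout theorem} \cite{MS}, \cite[Section~8.4]{SW}. Consider $q+k'$ polynomial equations in $(\eta,\xi)\in\CC^q\times\CC^{k'}$, the $i$th of degree at most $a_i$ in $\eta$ and at most $a_i'$ in $\xi$. The number of isolated solutions is at most the coefficient of $s^qt^{k'}$ in $\prod_i(a_is+a_i't)$.
\end{itemize}
Counting separated points by means of Lelong's inequality is an idea of Gromov \cite{Gro}.

Fix $y,z\in\R^n$, numbers $0<\delta\le\rho$, and a class from Lemma~\ref{le.box} with subspace $V$ of dimension $k'\le4k$. Consider a set of parameters $\eta$ in this class for which the vectors $z_\eta=A_\eta y-z$ are $\delta$-separated and have norm at most $\rho$. We have
\[
(I+K_\eta)z_\eta=r(\eta),\qquad\text{where } r(\eta)=K_\eta(y-z)-z\text{ is affine in }\eta .
\]

\emph{Freezing the part orthogonal to $V$.} Let $\Pi$ be the orthogonal projection onto $V^\perp$, and let $S_\eta=\Pi K_\eta\Pi$. These matrices lie in a linear space of dimension at most $p$ and have operator norm at most $4$. Put $\tau=\delta/(8\rho)$. By the usual volume argument, our parameters split into at most $(1+8/\tau)^p\le(65\rho/\delta)^p$ groups, each having a matrix $S=\Pi S\Pi\succeq0$ with $\|S_\eta-S\|_\op\le\tau$ throughout the group.

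Fix a group and define
\[
H_\eta=I+K_\eta-S_\eta+S,\qquad\Phi(\eta)=H_\eta^{-1}r(\eta).
\]
On the group, $H_\eta\succeq\frac78I$ and $\Phi(\eta)-z_\eta=H_\eta^{-1}(S_\eta-S)z_\eta$, which has norm at most $\delta/7$. So the points $\Phi(\eta)$ are $(\delta/2)$-separated and have norm at most $2\rho$.

Extend $\Phi$ to a rational map on $\CC^p$, defined where $\det H_\eta\ne0$. The Zariski closure $X$ of its image is irreducible, of some dimension $q\le p$. If $q=0$, the group has one element. Otherwise, the open balls of radius $\delta/4$ around our points are disjoint and lie in a ball of radius $9\rho/4$. By the volume bounds, the group has at most $\deg(X)(9\rho/\delta)^{2p}$ elements.

\emph{The degree of $X$.} In the decomposition $V\oplus V^\perp$, write
\[
H_\eta=\begin{pmatrix}P(\eta)&Q(\eta)^\top\\Q(\eta)&H\end{pmatrix},\qquad r(\eta)=\begin{pmatrix}r_1(\eta)\\r_2(\eta)\end{pmatrix}.
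\]
Here $P$ and $Q$ are affine in $\eta$, and $H$ is constant and invertible. The equation $H_\eta(\xi,\xi')^\top=r(\eta)$ is equivalent to
\begin{equation}\label{eq.schur}
\xi'=H^{-1}(r_2-Q\xi),\qquad\qquad(P-Q^\top H^{-1}Q)\,\xi=r_1-Q^\top H^{-1}r_2 .
\end{equation}

The differential of $\Phi$ has rank $q$ at a generic point. Choose an affine subspace $\Lambda\subset\CC^p$ of dimension $q$ through such a point, along which this differential is injective. Then $\Phi|_\Lambda$ has finite nonempty fibers over a dense Zariski-open subset of $X$. A generic system of $q$ affine equations on $\CC^n$ cuts $X$ in $\deg(X)$ points, all in this subset.

Substitute the first formula of \eqref{eq.schur} into these $q$ equations, and add the $k'$ equations of the second formula. We get $q+k'$ equations in $(\eta,\xi)\in\Lambda\times\CC^{k'}$, each of degree at most $2$ in $\eta$ and at most $1$ in $\xi$. In the open set $\{\det H_\eta\ne0\}$ this system has finitely many solutions, and at least $\deg(X)$ of them. These solutions are isolated, so
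\[
\deg(X)\le2^q\binom{q+k'}q\le2^p\binom{p+4k}p\le\Big(\frac{10ek}p\Big)^p .
\]

Summing over classes and groups, a $\delta$-separated subset of the orbit inside a ball of radius $\rho$ has at most
\[
2^{18p}\Big(\frac{65\rho}\delta\Big)^p\Big(\frac{10ek}p\Big)^p\Big(\frac{9\rho}\delta\Big)^{2p}\le\Big(\frac{3\rho}\delta\Big)^{Lp\ln(ek/p)}
\]
points. \qed

\subsection{Proposition~\ref{pr.bracket}}

For an ordered family, classify the matrices by $\lfloor\tr A/w\rfloor$, and take the smallest and largest element of each class.

For a kernel family, consider the degrees of freedom carried by the $j$th kernel,
\[
d_j(\eta)=\eta_j\tr\big(K_j(I+K_\eta)^{-1}\big)\ge0,\qquad\sum_jd_j(\eta)=\tr A_\eta\le n .
\]
Classify $\eta$ by the integers $a_j=\lfloor p\,d_j(\eta)/w\rfloor$. Their sum is at most $pn/w$, so there are at most $(e(1+n/w))^p\le(2en/w)^p$ classes.

Let $\eta^+$ and $\eta^-$ be the coordinatewise maximum and minimum of a class, and put $A^\pm=A_{\eta^\pm}$. Since matrix inversion reverses the order, $A^-\preceq A_\eta\preceq A^+$ on the class. For each $j$, some $\eta$ in the class has $\eta_j=\eta_j^+$. As $(I+K_{\eta^+})^{-1}\preceq(I+K_\eta)^{-1}$, we get
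\[
d_j(\eta^+)\le d_j(\eta)\le(a_j+1)w/p .
\]
In the same way, $d_j(\eta^-)\ge a_jw/p$. Summing over $j$ gives $\tr(A^+-A^-)\le w$. \qed

\section{Minimal penalty (proof of Theorem~\ref{th.min})}\label{A.min}

We follow the comparison scheme of \cite{AB}, with Proposition~\ref{pr.res} as input. Let $A_0$ attain the minimum defining $b_0$. We work on the event where \eqref{eq.reslow} holds, and where \eqref{eq.resup} holds for $A_0$, both with $x+1$ in place of $x$. It has probability at least $1-e^{-x}$. The error term in \eqref{eq.reslow} is then at most $u=L\sqrt{nh}$. Write $\crit_C(A)=\|(I-A)Y\|^2+C\pen(A)$.

\paragraph{Below the minimal penalty.} Let $C<1$ and $\df(A)\le n/3$. Then $\|I-A\|_\HS^2\ge(n-\tr A)^2/n\ge4n/9$, and
\[
\crit_C(A)-\crit_C(I)=\|(I-A)Y\|^2-C\|I-A\|_\HS^2\ge\frac{4n}9(1-C)-u .
\]
This is positive when $C<1-9u/(4n)$, and in that case $A$ is not a minimizer.

\paragraph{Above the minimal penalty.} Let $C>1$ and $\df(A)\ge n/10$. By \eqref{HA}, $\pen(A)\ge\kappa n/10$, whereas $\pen(A_0)\le2\df(A_0)\le\kappa n/20$. Hence
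\[
\crit_C(A)-\crit_C(A_0)\ge\frac{\kappa n}{20}(C-1)-2b_0-L(\sqrt{nh}+x).
\]
This is positive when $C>1+L(\sqrt{h/n}+x/n+b_0/n)$.

By step 2 of the algorithm, $\Ch$ lies between the two thresholds. This gives the last claim. \qed

\section{Oracle inequalities (proof of Theorem~\ref{th.or})}\label{A.or}

\paragraph{Selection.} Apply Proposition~\ref{pr.dev} with $B=0$, $f=F$ and $\theta=\gamma/6$, so that $Z_A=AY-F$. We have
\[
\|AY-Y\|^2+2C\tr A-\|\eps\|^2=\|Z_A\|^2-2\big(\langle\eps,Z_A\rangle-C\tr A\big).
\]
The last term is at most $(\gamma/3)\|Z_A\|^2+r$ in absolute value, where $r$ has the form of the remainder in \eqref{eq.or1}. By the definition of $\Aopt(C)$, for every $A\in\cA$,
\[
(1-\gamma/3)\|Z_{\Aopt(C)}\|^2\le(1+\gamma/3)\|Z_A\|^2+2r .
\]
Since $(1+\gamma/3)/(1-\gamma/3)\le1+\gamma$, this proves \eqref{eq.or1}.

\paragraph{Aggregation.} We first rederive the deterministic inequality of \cite[Proposition~3.2]{Bel}. Let $\mu=\Ft(C)$ and $Z_A=(A-B)Y$. The derivative of the criterion at $\widehat\pi$, in the direction of the point mass at $B$, is nonnegative:
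\[
\langle\mu-Y,BY-\mu\rangle+\frac12\|BY-Y\|^2-\frac12\int\|AY-Y\|^2d\widehat\pi+2C\tr(B-A_{\widehat\pi})\ge0 .
\]
Now use the two identities
\begin{align*}
2\langle\mu-Y,BY-\mu\rangle&=\|BY-Y\|^2-\|\mu-Y\|^2-\|BY-\mu\|^2,\\
\int\|AY-Y\|^2d\widehat\pi&=\|\mu-Y\|^2+\int\|Z_A\|^2d\widehat\pi-\|BY-\mu\|^2 .
\end{align*}
With $Y=F+\eps$, they give
\[
\|\mu-F\|^2-\|BY-F\|^2\le\int\Big(2\langle\eps,Z_A\rangle-2C\tr(A-B)-\frac12\|Z_A\|^2\Big)d\widehat\pi(A).
\]
Proposition~\ref{pr.dev} with $f=0$ and $\theta=1/4$ bounds the integrand, and \eqref{eq.or2} follows. \qed

\section{Proof of Theorem~\ref{th.main}}\label{A.main}

Apply Theorems~\ref{th.min} and~\ref{th.or} with $x+1$ in place of $x$. Theorem~\ref{th.or} holds for all $C$ simultaneously, so we may take $C=\Ch$. This gives \eqref{eq.m1} and \eqref{eq.m2}.

If a random variable exceeds $x+x^2/n$ with probability at most $e^{-x}$ for every $x\ge1$, its expectation is bounded above by an absolute constant. This gives \eqref{eq.m3}, and also \eqref{eq.m4} after minimizing over $B$. \qed

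\section{Proof of the concentration inequalities}\label{A.proofconc}

\subsection{Consequences of a bound on the orbit dimension}

\begin{lemma}\label{le.lin}
Let $\cZ$ be finite and $h$-regular, let $\|W\|_\op\le1$ and $\theta>0$, and let $g$ be standard Gaussian. Put $S=\max_{z\in\cZ}\{|\langle g,Wz\rangle|-\theta\|z\|^2\}$. For an absolute constant $L$,
\[
\mathbb P\big(\theta S>L(h+x)\big)\le e^{-x}\quad\text{for all }x\ge0,\qquad\qquad\E\,e^{\theta S/(2L)}\le2e^{h/2}.
\]
\end{lemma}

\begin{proof}
For $l\ge0$, let $\rho_l=2^l\sqrt{h+x}/\theta$. Apply \eqref{eq.dudley} to $\{Wz:z\in\cZ,\ \|z\|\le\rho_l\}$ with $t=x+l+1$. Outside an event of probability at most $e^{-x}$, for all $l$ and all $z\in\cZ$ with $\|z\|\le\rho_l$,
\[
|\langle g,Wz\rangle|\le L\rho_l\sqrt{(h+x)(l+2)} .
\]
Choosing for each $z$ the smallest such $l$, we obtain
\[
\theta S\le(h+x)\sup_{l\ge0}\big\{L2^l\sqrt{l+2}-4^{l-1}\mathbf 1_{l\ge1}\big\}.
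\]
The supremum is finite, which proves the first claim. The second follows by integration.
\end{proof}

In the next two lemmas, $\cT$ is a finite set of matrices with operator norm at most $M$ and orbit dimension at most $h$. The notation $D_A$, $Z_A$ is that of Proposition~\ref{pr.dev}.

\begin{lemma}\label{le.dec}
Let $\|W\|_\op\le1$, $\theta>0$ and $x\ge1$. With probability at least $1-e^{-x}$, for all $A\in\cT$,
\[
|\langle\eps,WZ_A\rangle-\tr(WD_A)|\le\theta\big(\|Z_A\|^2+\|D_A\|_\HS^2\big)+\frac{L(h+x)}\theta .
\]
\end{lemma}

\begin{proof}
We use Gaussian decoupling, in the form that also underlies the coupled bootstrap \cite{OLT}. Let $\eps'$ be an independent copy of $\eps$, and put
\[
Y'=Y+\eps',\qquad Z_A'=D_AY'-f=Z_A+D_A\eps' .
\]
Then
\begin{align*}
\E\big[\langle\eps-\eps',WZ_A'\rangle\mid\eps\big]&=\langle\eps,WZ_A\rangle-\tr(WD_A),\\
\E\big[\|Z_A'\|^2\mid\eps\big]&=\|Z_A\|^2+\|D_A\|_\HS^2 .
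\end{align*}
Define
\begin{align*}
S&=\max_{A\in\cT}\big\{|\langle\eps,WZ_A\rangle-\tr(WD_A)|-\theta(\|Z_A\|^2+\|D_A\|_\HS^2)\big\},\\
S'&=\max_{A\in\cT}\big\{|\langle\eps-\eps',WZ_A'\rangle|-\theta\|Z_A'\|^2\big\}.
\end{align*}
Jensen's inequality gives $S\le\E[S'\mid\eps]$.

The vector $(\eps-\eps')/\sqrt2$ is standard Gaussian and independent of $Y'$. Given $Y'$, the set $\{Z_A':A\in\cT\}$ is a translate of the orbit of $Y'$, so it is $h$-regular. By Lemma~\ref{le.lin} and Jensen's inequality again,
\[
\E\,e^{\theta S/L}\le\E\,e^{\theta S'/L}\le2e^{h/2}
\]
for an absolute constant $L$. Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{le.low}
Let $x\ge1$. With probability at least $1-e^{-x}$, for all $A\in\cT$,
\[
\|D_A\|_\HS^2\le L\big(\|Z_A\|^2+h+x\big).
\]
\end{lemma}

\begin{proof}
\emph{Nets.} Let $\rho\ge L_1\sqrt h$, where $L_1$ is large enough in terms of $M$. We claim that every subset of $\{A\in\cT:\|D_A\|_\HS\le\rho\}$ which is $(\rho/4)$-separated for $\|\cdot\|_\HS$ has at most $48^h$ elements.

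Suppose that it contains $m=\lfloor48^h\rfloor+1$ matrices $A_i$. Apply \eqref{eq.norm} with $t=\ln(4m^2)\le Lh$ to the matrices $A_i-A_j$ ($i<j$) and $A_i-B$, of which there are at most $m^2$. We obtain a vector $y$ such that each of these matrices $D$ satisfies
\[
\big|\,\|Dy\|-\|D\|_\HS\big|\le6M\sqrt t\le\rho/8 .
\]
The points $A_iy$ are then $(\rho/8)$-separated and within $2\rho$ of $By$. By regularity $m\le48^h$, a contradiction.

\emph{Shells.} For $l\ge1$, let $\rho_l=2^lL_1\sqrt{h+x}$, and consider the shell of matrices $D_A$ with $\rho_l/2<\|D_A\|_\HS\le\rho_l$. Take a maximal $(\rho_l/4)$-separated subset of the shell. For each element $D$ of this net, apply Lemma~\ref{le.dec} with $W=D^\top/(2M)$ and $\theta=1/(64M)$, and apply \eqref{eq.norm} to $D$. In both cases use the confidence parameter $x+l+2+h\ln48$.

Outside an event of probability at most $e^{-x}$, for all $l$, all $D$ in the $l$th net and all $A\in\cT$,
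\begin{align*}
\langle D\eps,Z_A\rangle&\ge\tr(D^\top D_A)-\tfrac1{32}\big(\|Z_A\|^2+\|D_A\|_\HS^2\big)-L(h+x+l),\\
\|D\eps\|&\le\rho_l+L\sqrt{h+x+l}.
\end{align*}
The constant $L$ here does not depend on $L_1$, and $\rho_l^2\ge L_1^2(h+x+l)$. For $L_1$ large, the last terms of the two lines are therefore at most $\rho_l^2/32$ and $\rho_l$ respectively.

If $D_A$ lies in the $l$th shell, choose $D$ in the net within $\rho_l/4$ of it. Then
\[
2\tr(D^\top D_A)=\|D\|_\HS^2+\|D_A\|_\HS^2-\|D-D_A\|_\HS^2\ge\tfrac7{16}\rho_l^2 .
\]
It follows that $2\rho_l\|Z_A\|+\|Z_A\|^2/32\ge5\rho_l^2/32$. Hence $\|Z_A\|\ge\rho_l/14\ge\|D_A\|_\HS/14$. If $D_A$ lies in no shell, then $\|D_A\|_\HS\le L_1\sqrt{h+x}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr.dev}}

If $p=1$, the collection has orbit dimension at most $2+\ln N\le2\Delta(0)$, and we apply Lemma~\ref{le.dec} (with $W=I$) and Lemma~\ref{le.low} to all of it.

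If $p\ge2$, let $\cT_l=\{A\in\cA:v(A)\le2^lp\}$ for $l\ge0$. An eigenvalue of $K_\eta$ larger than $1$ gives an eigenvalue of $A_\eta$ larger than $1/2$, so there are at most $4v(A_\eta)$ of them. By Proposition~\ref{pr.orbit}, $\cT_l$ has orbit dimension at most $h_l=L(\ln N+p(l+1))$. Apply the same two lemmas to each $\cT_l$ with confidence parameter $x+l+2$. The smallest $l$ with $A\in\cT_l$ satisfies $2^l\le2(1+v(A)/p)$, and so $h_l+l+2\le L\Delta(v(A))$.

In both cases, with probability at least $1-e^{-x}$, for all $A\in\cA$,
\begin{align}
\|D_A\|_\HS^2&\le L\big(\|Z_A\|^2+\Delta(v(A))+x\big),\label{eq.a}\\
|\langle\eps,Z_A\rangle-\tr D_A|&\le\theta\big(\|Z_A\|^2+\|D_A\|_\HS^2\big)+\frac L\theta\big(\Delta(v(A))+x\big).\label{eq.b}
\end{align}
We have $v(A)\le2v(B)+2\|D_A\|_\HS^2$. Also $\ln(1+u)\le su+\ln(1/s)$ for $u\ge0$ and $s\in(0,1]$. Therefore
\begin{equation}\label{eq.c}
\Delta(v(A))\le\Delta(v(B))+s\|D_A\|_\HS^2+(p-1)\ln(2/s).
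\end{equation}
Inserting \eqref{eq.c} in \eqref{eq.a}, with $s$ a small constant, gives
\begin{equation}\label{eq.d}
\|D_A\|_\HS^2\le L\big(\|Z_A\|^2+\Delta(v(B))+x\big).
\end{equation}
Next insert \eqref{eq.c} in \eqref{eq.b} with $s=\theta^2$, and add the inequality
\[
|(C-1)\tr D_A|\le\theta\|D_A\|_\HS^2+\frac{n(C-1)^2}\theta .
\]
Together with \eqref{eq.d}, this gives the claim with $L\theta\|Z_A\|^2$ in place of $\theta\|Z_A\|^2$. It remains to run the argument with $\theta/L$ instead of $\theta$. The additional term $(p-1)\ln L$ is absorbed because $\Delta\ge p$. \qed

\subsection{Proof of Proposition~\ref{pr.res}}

Write $G=I-A$. It suffices to prove \eqref{eq.reslow} for one block, with error $L\sqrt{nh}$ and $h=p+x$, and then to replace $x$ by $x+\ln N$. We may assume $h<n$ for this bound, since otherwise it follows from $\|G\|_\HS^2\le(1+M)^2n$.

\paragraph{A fixed matrix.} We have
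\[
\|GY\|^2=\|G\eps\|^2+2\langle\eps,G^\top GF\rangle+b(A).
\]
With probability at least $1-e^{-x}$, inequality \eqref{eq.quad} and the Gaussian tail bound give
\[
\big|\,\|G\eps\|^2-\|G\|_\HS^2\big|\le L(\sqrt{nx}+x),\qquad 2|\langle\eps,G^\top GF\rangle|\le b(A)+Lx .
\]
This proves \eqref{eq.resup}, and also \eqref{eq.reslow} for a block with one element.

\paragraph{An ordered family or a kernel family.} Let $w_l=n4^{-l}$, and let $J$ be the smallest integer with $w_J\le h$. Then $2^J\le2\sqrt{n/h}$. For $0\le l\le J$, apply Proposition~\ref{pr.bracket} with width $w_l$, and let $A_l^\pm$ be the bracket containing $A$. Put
\[
G_l=I-A_l^-,\qquad X=A_J^+-A_J^- .
\]
The matrix $G_l-G$ lies between $0$ and $I$ and has trace at most $w_l$. Hence $\|G_l-G\|_\HS\le\sqrt{w_l}$, and for $l\ge1$,
\[
\|G_l^2-G_{l-1}^2\|_\HS\le6\sqrt{w_l},\qquad\|G_l^2-G_{l-1}^2\|_\op\le1 .
\]

As $A$ varies, the pair of brackets at levels $l-1$ and $l$ takes at most $(2e4^l)^{2p}$ values. With confidence parameter $t_l=Lh(l+1)$ at level $l$, union bounds show that the following three statements hold for all $A$, with probability at least $1-e^{-x}$.
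\begin{enumerate}
\item By \eqref{eq.quad}, applied to $G_0^2$ and to the increments $G_l^2-G_{l-1}^2$,
\[
\big|\,\|G_J\eps\|^2-\|G_J\|_\HS^2\big|\le L\sum_{l=0}^J\big(\sqrt{w_lt_l}+t_l\big)\le L\big(\sqrt{nh}+h(J+1)^2\big)\le L\sqrt{nh}.
\]
\item By \eqref{eq.norm}, since $\tr(G_JXG_J)\le\tr X\le h$,
\[
\eps^\top X\eps+\eps^\top G_JXG_J\eps\le Lt_J\le L\sqrt{nh}.
\]
\item The set of vectors $GF$ is $Lp\ln(en/p)$-regular, by Proposition~\ref{pr.orbit} with $k=n$. Lemma~\ref{le.lin}, applied with $\theta=1/4$ and each possible $W=G_J$, gives
\[
|\langle G_J\eps,GF\rangle|\le\tfrac14\|GF\|^2+L\big(p\ln(en/p)+t_J\big)\le\tfrac14\|GF\|^2+L\sqrt{nh}.
\]
\end{enumerate}

Let $E=G_J-G$, so that $0\preceq E\preceq X\preceq I$. By the second statement, $\|E\eps\|^2$ and $|\langle G_J\eps,E\eps\rangle|$ are at most $L\sqrt{nh}$. Since $GY=G_J\eps+(GF-E\eps)$,
\begin{align*}
\|GY\|^2&\ge\|G_J\eps\|^2+2\langle G_J\eps,GF\rangle-2\langle G_J\eps,E\eps\rangle+\tfrac12\|GF\|^2-\|E\eps\|^2\\
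&\ge\|G_J\|_\HS^2-L\sqrt{nh}.
\end{align*}
Finally, $\|G_J\|_\HS\ge\|G\|_\HS$ because $G_J\succeq G\succeq0$. \qed

\section{Proof of the lower bounds}\label{A.lower}

\subsection{Proof of Theorem~\ref{th.lower}}

We hide $\ell$ random signs in the choice of one subspace among $2^\ell$, and build two kernels that approximately produce the projections onto all these subspaces.

\paragraph{Two kernels.} Let $\ell\ge1$ and $m=2^\ell$, and enumerate $\{-1,1\}^\ell$ as $c_1,\dots,c_m$. We work in dimension $n_\ell=1+m\ell+\ell$, with coordinates
\[
(\mu_0,\mu_1,\dots,\mu_m,\nu)\in\R\times(\R^\ell)^m\times\R^\ell .
\]
For $\tau>0$ and $1\le s\le m$, let $V_s$ be the kernel of the linear map
\[
\phi_s=\nu-\frac{\mu_0c_s+\mu_s}\tau .
\]
It has dimension $1+m\ell$. Let $E_0=\bigcap_sV_s$, and for $t\ge1$ let $E_t$ be the coordinate subspace of $\mu_t$. The map $(\phi_1,\dots,\phi_m,\mu_0,\nu)$ is a linear isomorphism. Hence $\R^{n_\ell}$ is the direct sum of $E_0,\dots,E_m$, and $V_s$ is the sum of the $E_t$ with $t\ne s$.

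Let $Q_t$ be the orthogonal projection onto $E_t$. For $T>1$, define
\[
K_1=\sum_{t=0}^mT^{-t}Q_t,\qquad K_2=\sum_{t=1}^mT^tQ_t,\qquad\eta(s)=\big(T^{s-1/2},\,T^{-s-1/2}\big).
\]
In $K_{\eta(s)}$, the coefficient of $Q_s$ is $2T^{-1/2}$, and every other coefficient is at least $T^{1/2}$. So $K_{\eta(s)}$ is the sum of a matrix tending to zero and of a matrix with range $V_s$ whose nonzero eigenvalues tend to infinity. For fixed $\tau$ and $T\to\infty$, it follows that $A_{\eta(s)}$ converges to the orthogonal projection onto $V_s$.

\paragraph{The prior.} Draw independently $\mu_0\sim\mathcal N(\tau,\tau)$, $\mu_t\sim\mathcal N(0,\tau I_\ell)$ for $t\ge1$, and $S$ uniform on $\{1,\dots,m\}$. Set $\nu=c_S$, and let $F$ be the resulting vector.

The coordinates of $F$ are independent. Its Bayes risk is therefore
\[
(1+m\ell)\frac\tau{1+\tau}+c_0\ell,
\]
where $c_0>0$ is the Bayes risk for a symmetric random sign observed in standard Gaussian noise.

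On the other hand, the distance from $F$ to $V_S$ is at most $\|\phi_S(F)\|$, and $\E\|\phi_S(F)\|^2=2\ell/\tau$. Hence
\[
\limsup_{T\to\infty}\E\,R(A_{\eta(S)})\le1+m\ell+\frac{2\ell}\tau .
\]
Choose $\tau$ large, and then $T$ large. The Bayes risk then exceeds $\E\,R(A_{\eta(S)})$ by at least $c_0\ell/2$.

\paragraph{General $p$.} Place $p'=\lfloor p/2\rfloor$ independent copies of this construction on disjoint sets of coordinates, each with its own pair of kernels. Set $F$ and the kernels to zero on the other coordinates, and take $K_p=0$ if $p$ is odd. Then $F\in U$. Bayes risks add over the copies, and the weights of different copies can be chosen separately. So every estimator has average regret at least $c_0p'\ell/2$.

Take the largest $\ell$ with $p'n_\ell\le k$. It exists because $n_1=4$ and $k\ge2p$. Since $n_{\ell+1}\le4^{\ell+1}\le16^\ell$, maximality gives $16^\ell>k/p'\ge1+k/p$. Finally $p'\ge p/3$, and the theorem follows. \qed

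\subsection{Proof of Proposition~\ref{pr.lower}}

In both models, $Y$ has marginal distribution $\mathcal N(0,(1+\tau^2)I)$. In the first, the oracle risk is zero, so the regret is $\E\|\check F\|^2$. In the second, $\E[F\mid Y]=aY$ with $a=\tau^2/(1+\tau^2)$, and $aI\in\cA$. The average regret is thus at least
\[
\E\|\check F-F\|^2-\E\|aY-F\|^2=\E\|\check F-aY\|^2 .
\]
The sum of the two regrets is at least $\frac12\E\|aY\|^2=n\tau^4/(2(1+\tau^2))\ge n\tau^4/4$. \qed

\end{document}
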